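\documentclass[reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem*{SzThm}{Szeg\H{o} theorem}
\newtheorem*{BDThm}{Bessonov--Denisov theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\sz}{\mathrm{Sz}(\R)}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\trace}{trace}

\begin{document}
\title[A short proof of the spectral Szeg\H{o} theorem]
{A short proof of the spectral Szeg\H{o} theorem on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42C05, 34L40, 34A55}
\keywords{Szeg\H{o} class, canonical system, entropy, sum rule}

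\begin{abstract}
Bessonov and Denisov described the even measures on the real line whose logarithmic integral converges through the Hamiltonians of the associated canonical systems. We give a short proof of their theorem, in which both implications are obtained by integrating one differential identity. The argument does not use evenness, and it gives the two-sided estimate of the entropy with explicit constants and the optimal exponent.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}
Let $\nu$ be a probability measure with infinite support on the unit circle $\T$, and let $\nu'$ be the density of its absolutely continuous part with respect to normalized arc length. The polynomials orthogonal in $L^2(\nu)$ obey a recursion whose coefficients $\{\alpha_n\}$ lie in the open unit disc and determine $\nu$. The best known link between $\nu$ and $\{\alpha_n\}$ is the following one, see \cite{Simon}.
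\begin{SzThm}
The function $\log\nu'$ is integrable on $\T$ if and only if $\sum_{n}|\alpha_n|^2<\infty$.
\end{SzThm}
Bessonov and Denisov \cite{BD1} found the analogue of this statement for even measures on the real line, with a canonical system in place of the recursion. This note gives a short proof of their result.

\medskip

A \emph{Hamiltonian} is a locally integrable function $\Hh$ on $\R_+=[0,\infty)$ whose values are nonzero real positive semi-definite $2\times2$ matrices. It is \emph{singular} if $\trace\Hh\notin L^1(\R_+)$. The corresponding canonical system is
\begin{equation}\label{cs}
JM'(t,z)=z\Hh(t)M(t,z),\qquad
M(0,z)=\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\end{equation}
where the prime is the derivative in $t$. The solution
$M=\left(\begin{smallmatrix}\Theta^+&\Phi^+\\ \Theta^-&\Phi^-\end{smallmatrix}\right)$
is entire in $z$, is real for real $z$, and has determinant one. A singular Hamiltonian has the Weyl function
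$$
m(z)=\lim_{t\to\infty}\frac{\Phi^-(t,z)}{\Theta^-(t,z)},\qquad z\in\C^+=\{z:\Im z>0\}.
$$
We call $\Hh$ \emph{nontrivial} unless $m$ is a constant from $\R\cup\{\infty\}$. For nontrivial $\Hh$, the function $m$ is a \emph{Herglotz function}, by which we mean an analytic map of $\C^+$ into $\C^+$. Every Herglotz function has the form
\begin{equation}\label{herglotz}
m(z)=\frac1\pi\int_\R\Bigl(\frac1{x-z}-\frac{x}{1+x^2}\Bigr)d\mu(x)+bz+a,
\qquad a\in\R,\quad b\ge0,
\end{equation}
where $\mu$ lies in the class $\Pi(\R)$ of measures that integrate $(1+x^2)^{-1}$. One calls $\mu$ the spectral measure of $\Hh$, and says that $\mu$ \emph{generates} $\Hh$ when $a=b=0$.

Write $\mu=w\,dx+\mu_s$ with $\mu_s$ singular. The boundary values of $m$ satisfy $\Im m=w$ almost everywhere on $\R$. The \emph{entropy} of a Herglotz function $m$ is
$$
\K(m)=\log\Im m(i)-\int_\R\log\Im m(x)\,dP(x),\qquad dP(x)=\frac{dx}{\pi(1+x^2)}.
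$$
It belongs to $[0,\infty]$ by Jensen's inequality, and it vanishes for constant $m$. When $a=b=0$, we have $\Im m(i)=\frac1\pi\int_\R\frac{d\mu(x)}{1+x^2}$, and we write $\K(\mu)$ for $\K(m)$. The Szeg\H{o} class $\sz$ is the set of $\mu\in\Pi(\R)$ with $\int_\R\log w\,dP>-\infty$. Thus $\mu\in\sz$ exactly when $\K(m)<\infty$.

On the side of the Hamiltonian, put $\xi(t)=\int_0^t\sqrt{\det\Hh(s)}\,ds$. If $\xi$ is unbounded, let $\eta_n=\min\{t\ge0:\xi(t)=n\}$ for integer $n\ge0$, and set
\begin{equation}\label{Ktilde}
\kappa_n=\det\Bigl(\int_{\eta_n}^{\eta_{n+2}}\Hh(t)\,dt\Bigr)-4,\qquad
\widetilde\K(\Hh)=\sum_{n=0}^\infty\kappa_n .
\end{equation}
Formula \eqref{kappa} below shows that $\kappa_n\ge0$. We can now state Theorem~1 of \cite{BD1}.

\begin{BDThm}
Let $\mu\in\Pi(\R)$ be even and nonzero. Then $\mu\in\sz$ if and only if one (equivalently, each) Hamiltonian $\Hh=\diag(h_1,h_2)$ generated by $\mu$ satisfies $\sqrt{\det\Hh}\notin L^1(\R_+)$ and
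$$
\widetilde\K(\Hh)=\sum_{n=0}^\infty\Bigl(\int_{\eta_n}^{\eta_{n+2}}h_1\,dt\cdot\int_{\eta_n}^{\eta_{n+2}}h_2\,dt-4\Bigr)<\infty .
$$
In that case $\widetilde\K(\Hh)\le c\K(\mu)e^{c\K(\mu)}$ and $\K(\mu)\le c\widetilde\K(\Hh)e^{c\widetilde\K(\Hh)}$, where $c$ is an absolute constant.
\end{BDThm}

Off-diagonal entries cost nothing in our argument, so we prove a more general statement.

\begin{Thm}\label{t1}
Let $\Hh$ be a singular nontrivial Hamiltonian with Weyl function $m$. Then $\K(m)<\infty$ if and only if $\sqrt{\det\Hh}\notin L^1(\R_+)$ and $\widetilde\K(\Hh)<\infty$. In that case
\begin{equation}\label{main}
\tfrac12\,\K(m)\le\widetilde\K(\Hh)\le e^4\bigl(e^{\K(m)}-1\bigr).
\end{equation}
\end{Thm}

The proof goes as follows. A sum rule expresses the entropy as the integral of a function $\rho(t)\ge0$. Since the determinant is a quadratic form, $\kappa_n$ is the double integral of a kernel $D(t,s)\ge0$. Identity \eqref{key} says that $\xi'(s)\rho(t)-D(t,s)$, multiplied by a decreasing weight, is the $t$-derivative of a nonnegative function. Integration in the region $t>s$ gives one half of \eqref{main}, and integration in the region $t<s$ gives the other half.

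\medskip

\noindent{\bf Historical remarks.}
The proof in \cite{BD1} reduces the problem to the case $\det\Hh=1$ by a regularization and a change of variable, and then relies on a detailed study of a class of weights of Muckenhoupt type. In \cite{BD2}, Bessonov and Denisov treated non-diagonal Hamiltonians by factoring them into slow and fast parts, again after a reduction to $\det\Hh=1$. The equivalence in Theorem~\ref{t1} is their result, and they proved it with the bounds $c_1\K(m)\le\widetilde\K(\Hh)\le c_2\K(m)e^{c_2\K(m)}$. Our proof needs neither the reduction, nor the theory of weights, nor the factorization.

The sum rule, Lemma~\ref{l1} below, is known in substance, and we include a direct proof of it. It corresponds to Lemmas 2.5, 2.7 and 2.8 of \cite{BD1}. Bessonov \cite{B} extended the formula for the derivative of the entropy to general Hamiltonians. Damanik, Eichinger and Yuditskii \cite{DEY}, following Arov and Krein, obtained the sum rule in the Arov gauge; they did not derive the estimates for $\widetilde\K(\Hh)$ from it. Our matrix $G(t)$ is the constant tail of the Bernstein--Szeg\H{o} approximation of \cite{BD1,B}. As in \cite{BD1}, we pass to the limit by the semicontinuity of the entropy, a device familiar from the work of Killip and Simon \cite{KS}. What appears to be new is the comparison argument of Section~\ref{s3} and the resulting form of \eqref{main}.

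\medskip

\noindent{\bf The structure of the paper.}
Section~\ref{s2} lists the classical facts behind Theorem~\ref{t1} and proves the sum rule. The two estimates are obtained in Section~\ref{s3}. In Section~\ref{s4} we deduce both theorems and check that the exponent in \eqref{main} is optimal.

\medskip

\noindent{\bf Notation.}
For real symmetric $2\times2$ matrices $A=(a_{jk})$ and $B=(b_{jk})$, put
$$
\langle A,B\rangle=\tfrac12(a_{11}b_{22}+a_{22}b_{11})-a_{12}b_{12}.
$$
This is the symmetric bilinear form with $\langle A,A\rangle=\det A$. Polarizing $AJA=(\det A)J$ gives
\begin{equation}\label{polar}
AJB+BJA=2\langle A,B\rangle J.
\end{equation}
For positive semi-definite $A$ and $B$ we write
$$
|A|=\sqrt{\det A},\qquad \delta(A,B)=\langle A,B\rangle-|A|\,|B|.
$$
One always has $\delta(A,B)\ge0$ (the reversed Cauchy--Schwarz inequality). Indeed, $a_{12}^2+|A|^2=a_{11}a_{22}$, and likewise for $B$, so
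$$
a_{12}b_{12}+|A|\,|B|\le\sqrt{a_{11}a_{22}}\sqrt{b_{11}b_{22}}\le\tfrac12(a_{11}b_{22}+a_{22}b_{11}).
$$
Finally, the formula
$$
\Gamma(\zeta)=\frac1{\Im\zeta}\begin{pmatrix}1&\Re\zeta\\ \Re\zeta&|\zeta|^2\end{pmatrix}
$$
defines a bijection from $\C^+$ onto the set of real positive definite matrices of determinant one.

\section{Entropy of a canonical system on a finite interval}\label{s2}
Here we compute how much entropy the system produces on an interval $[0,T]$. For $T>0$ and $z\in\C^+$, consider the M\"obius transformation
$$
\tau_{T,z}(\zeta)=\frac{\Phi^+(T,z)+\zeta\,\Phi^-(T,z)}{\Theta^+(T,z)+\zeta\,\Theta^-(T,z)} .
$$
We rely on four classical facts, each of which is also quoted in \cite{BD1}.

\begin{itemize}
\item[(F1)] \emph{Weyl's nested discs} (\cite{HSW}, \cite[Section 8]{Romanov}). The closed discs $\tau_{T,z}(\C^+\cup\R\cup\{\infty\})$ of the Riemann sphere decrease as $T$ grows. If $\Hh$ is singular, their intersection is the single point $m(z)$.

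\smallskip
\item[(F2)] \emph{The Krein--de Branges formula} (\cite[Theorem X]{dB2}, \cite[Section 6]{Romanov}). In $\C^+$, the entire function $\Theta^+(T,\cdot)$ has no zeros, is of bounded type, and has mean type $\xi(T)$. By Nevanlinna's factorization \cite[Theorems 9, 10]{dB}, this gives
$$
\int_\R\log|\Theta^+(T,x)|\,dP(x)=\log|\Theta^+(T,i)|-\xi(T),
$$
and the integral converges absolutely.

\smallskip
\item[(F3)] \emph{Herglotz functions are outer} (\cite[Chapter II, Corollary 4.8]{Garnett}). In particular, each Herglotz function $f$ satisfies $\log|f|\in L^1(P)$ and $\int_\R\log|f|\,dP=\log|f(i)|$.

\smallskip
\item[(F4)] \emph{Semicontinuity of the entropy} (\cite[Theorem 2.2.3]{Simon}). The functional $\nu\mapsto\int_\T\log\nu'$ is weakly upper semicontinuous on probability measures. Consequently, if Herglotz functions $f_N$ converge pointwise to a Herglotz function $f$, then $\K(f)\le\liminf\K(f_N)$.
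\end{itemize}
To see the last assertion, map $\C^+$ conformally onto the unit disc so that $i$ goes to $0$. Then $\Im f/\Im f(i)$ becomes the Poisson integral of a probability measure $\nu$ with $\K(f)=-\int_\T\log\nu'$, and pointwise convergence of Poisson integrals implies weak convergence of the measures.

\begin{Lem}\label{l1}
Let $T>0$, let $q$ be a Herglotz function, and put $f(z)=\tau_{T,z}(q(z))$. Then $f$ is a Herglotz function. Moreover, there are absolutely continuous functions $W\colon[0,T]\to(0,\infty)$ and $G\colon[0,T]\to\Gamma(\C^+)$ such that
\begin{itemize}
\item[$(a)$] $G(0)=\Gamma(f(i))$ and $G(T)=\Gamma(q(i))$,
\item[$(b)$] $(WG)'=-2W\Hh$ and $W'=-2\langle G,\Hh\rangle W$ almost everywhere,
\item[$(c)$] $\K(f)=\K(q)+2\int_0^T\rho(t)\,dt$, where $\rho=\delta(G,\Hh)=\langle G,\Hh\rangle-|\Hh|\ge0$.
\end{itemize}
\end{Lem}

\begin{proof}
Let $z\in\C^+$. For any solution $V=(V_1,V_2)^\top$ of the equation $V'=-z\Hh JV$, the function $W=\Im(V_2\overline{V_1})=\frac i2V^*JV$ satisfies
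\begin{equation}\label{mono}
W'=-\Im z\cdot(JV)^*\Hh\,(JV)\le0 .
\end{equation}
One such solution is $(\Theta^-,-\Theta^+)^\top$. It has $W(0)=0$, and hence
\begin{equation}\label{theta}
\Im\bigl(-\Theta^-(T,z)/\Theta^+(T,z)\bigr)\ge0 .
\end{equation}
From now on, let $V$ be the solution with $V(T)=(1,q(z))^\top$. By \eqref{mono}, $W\ge\Im q(z)>0$ on $[0,T]$, so $V_1$ does not vanish there. Equation \eqref{cs} gives $(M^\top)'=zM^\top\Hh J$. Therefore $M^\top V$ is constant in $t$, and
$$
V(0)=M(T,z)^\top V(T)=F(z)\,(1,f(z))^\top,\qquad F=\Theta^+(T,\cdot)+q\,\Theta^-(T,\cdot).
$$
Thus $|F(z)|^2\Im f(z)=W(0)>0$, and $f$ is a Herglotz function.

Now fix $z=i$, keep the notation $W$, and put $G=\Gamma(V_2/V_1)$. Then $(a)$ holds, and $VV^*=W(G+iJ)$. Using the equation for $V$, the relation $J^2=-I$, and \eqref{polar}, we find
$$
(WG)'+iW'J=(VV^*)'=-i(\Hh JVV^*+VV^*J\Hh)=-2W\Hh-2i\langle G,\Hh\rangle WJ .
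$$
The real and imaginary parts of this equality are the two equations in $(b)$.

The second equation in $(b)$ gives
$$
|F(i)|^2\Im f(i)=W(0)=\Im q(i)\cdot\exp\Bigl(2\int_0^T\langle G,\Hh\rangle\,dt\Bigr).
$$
For almost every real $x$ we have $|F(x)|^2\Im f(x)=\Im q(x)$, because $M(T,x)$ is real and has determinant one. Next, write
$$
F=-\Theta^+(T,\cdot)\cdot q\cdot\Bigl(-\frac1q-\frac{\Theta^-(T,\cdot)}{\Theta^+(T,\cdot)}\Bigr).
$$
The last two factors are Herglotz functions, by \eqref{theta}. So (F2) and (F3) show that $\log|F|\in L^1(P)$ and $\log|F(i)|-\int_\R\log|F|\,dP=\xi(T)$. Substituting these three relations into the definition of the entropy, we get
$$
\K(f)=\K(q)+2\int_0^T\langle G,\Hh\rangle\,dt-2\xi(T),
$$
where both sides may be infinite. This is $(c)$.
\end{proof}

\section{Two estimates of the entropy}\label{s3}
Throughout this section $\xi$ is unbounded, and $T$, $W$, $G$, $\rho$ are as in Lemma~\ref{l1}. Our task is to compare $\int_0^T\rho\,dt$ with partial sums of the series \eqref{Ktilde}. Introduce the nonnegative functions
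$$
D(t,s)=\delta(\Hh(t),\Hh(s)),\qquad g(t,s)=\delta(G(t),\Hh(s)),
$$
the second one for $t\le T$ only, and note that $g(s,s)=\rho(s)$. The form $\langle\cdot,\cdot\rangle$ is bilinear and symmetric, and $\int_{\eta_n}^{\eta_{n+2}}|\Hh|\,dt=2$. Hence
\begin{equation}\label{kappa}
\kappa_n=\int_{\eta_n}^{\eta_{n+2}}\!\!\int_{\eta_n}^{\eta_{n+2}}D(t,s)\,dt\,ds ,
\end{equation}
and each of the triangles $t<s$ and $t>s$ contributes $\kappa_n/2$. By Lemma~\ref{l1}$(b)$, the $t$-derivative of $W(t)g(t,s)=\langle W(t)G(t),\Hh(s)\rangle-W(t)|\Hh(s)|$ equals
$$
-2W(t)\langle\Hh(t),\Hh(s)\rangle+2W(t)\bigl(\rho(t)+|\Hh(t)|\bigr)|\Hh(s)| .
$$
In other words,
\begin{equation}\label{key}
\frac{\partial}{\partial t}\bigl(W(t)g(t,s)\bigr)=2W(t)\bigl(|\Hh(s)|\,\rho(t)-D(t,s)\bigr).
\end{equation}
Both estimates come from this identity. We also record that $W$ is non-increasing: by Lemma~\ref{l1}$(b)$,
\begin{equation}\label{W}
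\frac{W(t)}{W(r)}=\exp\Bigl(2\xi(r)-2\xi(t)+2\int_t^r\rho\Bigr),\qquad 0\le t\le r\le T.
\end{equation}

\subsection{The estimate from below}
We first integrate \eqref{key} to the right of $s$.

\begin{Prop}\label{p1}
We have
$$
\sum_{n:\ \eta_{n+2}\le T}\kappa_n\le e^4\Bigl(\exp\Bigl(2\int_0^T\rho\Bigr)-1\Bigr).
$$
\end{Prop}

\begin{proof}
Fix $n$ such that $r=\eta_{n+2}\le T$, and let $s\in[\eta_n,r]$. Integrate \eqref{key} over $t\in[s,r]$. Since $g(r,s)\ge0$, $g(s,s)=\rho(s)$, and $W(t)\ge W(r)$, we obtain
$$
2W(r)\int_s^rD(t,s)\,dt\le W(s)\rho(s)+2|\Hh(s)|\int_s^rW(t)\rho(t)\,dt .
$$
Now integrate over $s\in[\eta_n,r]$. Apply \eqref{kappa} on the left, and Fubini's theorem together with $\int_{\eta_n}^t|\Hh(s)|\,ds=\xi(t)-n$ on the right. This gives
$$
\kappa_n\le\int_{\eta_n}^r\bigl(1+2(\xi(t)-n)\bigr)\frac{W(t)}{W(r)}\,\rho(t)\,dt .
$$
By the inequality $1+x\le e^x$, formula \eqref{W}, and the equality $\xi(r)=n+2$,
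$$
\kappa_n\le e^4\int_{\eta_n}^r\rho(t)\exp\Bigl(2\int_t^r\rho\Bigr)dt
=\frac{e^4}2\Bigl(\exp\Bigl(2\int_{\eta_n}^{\eta_{n+2}}\rho\Bigr)-1\Bigr).
$$
The intervals $(\eta_n,\eta_{n+2})$ with $n$ of the same parity are disjoint, and $(e^x-1)+(e^y-1)\le e^{x+y}-1$ for $x,y\ge0$. Summing separately over even and odd $n$ gives the claim.
\end{proof}

\subsection{The estimate from above}
Next we integrate \eqref{key} to the left of $s$. A boundary term appears at $t=T$, and we control it by choosing $G(T)$.

\begin{Prop}\label{p2}
Let $N\ge1$ and $B_N=\int_{\eta_N}^{\eta_{N+2}}\Hh(s)\,ds$. If $T=\eta_N$ and $G(T)=B_N/|B_N|$, then
$$
\int_0^T\rho(t)\,dt\le\sum_{n=0}^N\kappa_n .
$$
\end{Prop}

\begin{proof}
Since $W'\le0$ and $g\ge0$, identity \eqref{key} implies
\begin{equation}\label{ineq}
2|\Hh(s)|\,\rho(t)\le2D(t,s)+\frac{\partial g}{\partial t}(t,s).
\end{equation}
We integrate this inequality over the set
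$$
\Omega=\{(t,s):\ 0\le t<T,\ \ t<s,\ \ \xi(s)<\xi(t)+1\}.
$$
If $(t,s)\in\Omega$, then $\eta_n\le t<\eta_{n+1}$ for some $n<N$. For this $n$ we have $\xi(s)<n+2$, and so
\begin{equation}\label{cover}
\eta_n\le t<s<\eta_{n+2}.
\end{equation}
In particular, $\Omega$ is bounded. As $\partial g/\partial t=\langle G'(t),\Hh(s)\rangle$, all three terms of \eqref{ineq} are integrable on $\Omega$.

For fixed $t$, the section of $\Omega$ is an interval on which $\xi$ increases by exactly one. So the left side of \eqref{ineq} integrates to $2\int_0^T\rho$. By \eqref{cover} and \eqref{kappa}, the integral of $2D$ is at most $\sum_{n<N}\kappa_n$. For fixed $s$, the section of $\Omega$ is either empty or an interval with right endpoint $\min(s,T)$, and it is empty when $s\ge\eta_{N+2}$. Since $g\ge0$,
$$
\iint_\Omega\frac{\partial g}{\partial t}\,dt\,ds
\le\int_0^Tg(s,s)\,ds+\int_T^{\eta_{N+2}}g(T,s)\,ds
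=\int_0^T\rho+\langle G(T),B_N\rangle-2 .
$$
Here $\langle G(T),B_N\rangle-2=|B_N|-2=\sqrt{4+\kappa_N}-2\le\kappa_N$. Altogether,
$$
2\int_0^T\rho\le\sum_{n=0}^N\kappa_n+\int_0^T\rho .
$$
The integral of $\rho$ is finite, because $G$ is continuous on $[0,T]$, and can be subtracted from both sides.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s4}
It remains to apply Lemma~\ref{l1} with two choices of the function $q$.

\medskip

\noindent{\bf Proof of Theorem \ref{t1}.}
Suppose first that $\K(m)<\infty$. Fix $T>0$ and put $q(z)=\tau_{T,z}^{-1}(m(z))$. This is an analytic map from $\C^+$ to the Riemann sphere, and by (F1) its values lie in $\C^+\cup\R\cup\{\infty\}$. By the open mapping theorem, $q$ is either a Herglotz function or a constant from $\R\cup\{\infty\}$. In the second case $m$ is a quotient of entire functions that are real on $\R$, so $\Im m=0$ almost everywhere on $\R$, contrary to $\K(m)<\infty$. Hence Lemma~\ref{l1} applies with $f=m$. As $\K(q)\ge0$, it gives
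\begin{equation}\label{rhoK}
2\int_0^T\rho\le\K(m).
\end{equation}
Integrating $(WG)'=-2W\Hh$ and using the monotonicity of $W$, we get the matrix inequality $2W(T)\int_0^T\Hh\,dt\le W(0)G(0)$. By \eqref{W} and \eqref{rhoK}, it follows that
$$
2\int_0^T\trace\Hh(t)\,dt\le e^{2\xi(T)+\K(m)}\trace\Gamma(m(i)).
$$
The left side tends to infinity with $T$, because $\Hh$ is singular. So $\xi$ is unbounded, that is, $\sqrt{\det\Hh}\notin L^1(\R_+)$. Now Proposition~\ref{p1} and \eqref{rhoK}, with $T\to\infty$, yield $\widetilde\K(\Hh)\le e^4(e^{\K(m)}-1)$.

\medskip

Suppose now that $\xi$ is unbounded and $\widetilde\K(\Hh)<\infty$. For $N\ge1$, the matrix $B_N$ of Proposition~\ref{p2} is positive definite, since $\det B_N=4+\kappa_N\ge4$. Choose $\zeta_N\in\C^+$ with $\Gamma(\zeta_N)=B_N/|B_N|$, and apply Lemma~\ref{l1} with $T=\eta_N$ and the constant function $q=\zeta_N$. As $\K(q)=0$, Proposition~\ref{p2} shows that the Herglotz function $f_N(z)=\tau_{\eta_N,z}(\zeta_N)$ satisfies
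$$
\K(f_N)=2\int_0^{\eta_N}\rho\le2\widetilde\K(\Hh).
$$
Since $\eta_N\to\infty$, we have $f_N\to m$ pointwise in $\C^+$ by (F1). Then (F4) gives $\K(m)\le2\widetilde\K(\Hh)<\infty$. \qed

\medskip

\noindent{\bf Proof of the Bessonov--Denisov theorem.}
Every Hamiltonian $\Hh$ generated by $\mu$ has $\K(m)=\K(\mu)$. So Theorem~\ref{t1} gives the stated equivalence for each such $\Hh$, and \eqref{main} gives both estimates with $c=e^4$, because $e^x-1\le xe^x$.

For completeness we recall why $\mu$ does generate a diagonal Hamiltonian. By de Branges' inverse spectral theorem (\cite{dB}, see also \cite{Winkler}), every Herglotz function is the Weyl function of a Hamiltonian with unit trace, which is unique up to a null set. Apply this to the function \eqref{herglotz} with $a=b=0$. Changing the sign of the off-diagonal entries of $\Hh$ replaces $M(t,z)$ by $SM(t,-z)S$, where $S=\diag(1,-1)$, and hence replaces $m(z)$ by $-\overline{m(-\bar z)}$. These two functions coincide for even $\mu$, so the off-diagonal entries vanish by uniqueness. \qed

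\medskip

\noindent{\bf Remark.}
The second inequality in \eqref{main} is sharp up to the value of the factor $e^4$, even for diagonal Hamiltonians (compare the examples in \cite{BD2}). Let $\Hh=\diag(1,0)$ on $[0,L]$ and $\Hh=\diag(1,1)$ on $(L,\infty)$. Then $m(z)=i/(1-iLz)$ and $w(x)=(1+L^2x^2)^{-1}$, so $\K(m)=\log(1+L)$, while $\widetilde\K(\Hh)=\kappa_0=2L=2(e^{\K(m)}-1)$.

\begin{thebibliography}{99}

\bibitem{B}
R.~V.~Bessonov, \emph{Szeg\H{o} condition and scattering for one-dimensional Dirac operators}, Constr. Approx. \textbf{51} (2020), 273--302; arXiv:1803.11456.

\bibitem{BD1}
R.~V.~Bessonov and S.~A.~Denisov, \emph{A spectral Szeg\H{o} theorem on the real line}, Adv. Math. \textbf{359} (2020), 106851; arXiv:1711.05671.

\bibitem{BD2}
R.~V.~Bessonov and S.~A.~Denisov, \emph{De Branges canonical systems with finite logarithmic integral}, Anal. PDE \textbf{14} (2021), 1509--1556; arXiv:1903.05622.

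\bibitem{DEY}
D.~Damanik, B.~Eichinger, and P.~Yuditskii, \emph{Szeg\H{o}'s theorem for canonical systems: the Arov gauge and a sum rule}, J. Spectr. Theory \textbf{11} (2021), 1255--1277; arXiv:1907.03267.

\bibitem{dB2}
L.~de~Branges, \emph{Some Hilbert spaces of entire functions. II}, Trans. Amer. Math. Soc. \textbf{99} (1961), 118--152.

\bibitem{dB}
L.~de~Branges, \emph{Hilbert Spaces of Entire Functions}, Prentice-Hall, Englewood Cliffs, NJ, 1968.

\bibitem{Garnett}
J.~B.~Garnett, \emph{Bounded Analytic Functions}, Academic Press, New York, 1981.

\bibitem{HSW}
S.~Hassi, H.~de~Snoo, and H.~Winkler, \emph{Boundary-value problems for two-dimensional canonical systems}, Integral Equations Operator Theory \textbf{36} (2000), 445--479.

\bibitem{KS}
R.~Killip and B.~Simon, \emph{Sum rules for Jacobi matrices and their applications to spectral theory}, Ann. of Math. (2) \textbf{158} (2003), 253--321.

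\bibitem{Romanov}
R.~Romanov, \emph{Canonical systems and de Branges spaces}, arXiv:1408.6022.

\bibitem{Simon}
B.~Simon, \emph{Szeg\H{o}'s Theorem and Its Descendants}, Princeton University Press, Princeton, NJ, 2011.

\bibitem{Winkler}
H.~Winkler, \emph{The inverse spectral problem for canonical systems}, Integral Equations Operator Theory \textbf{22} (1995), 360--374.

\end{thebibliography}

\end{document}
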